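# Solid dark energy stars: How close to a black hole can they remain stable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark energy stars are modelled as elastic solids, with a crust of finite thickness in place of the usual thin shell. We prove that they can be stable against all linear perturbations of the matter and the metric, radial and nonradial, with a surface arbitrarily close to the Schwarzschild radius. The core obeys $p=\omega\rho$, for any $-1<\omega<-1/3$, and holds almost all of the mass. The crust has superluminal sound speeds of order $(1-2M/R)^{-1/2}$, and this order is optimal for these stars. More generally, every static spherical star obeying the strict null energy condition is a stable equilibrium of some elastic solid.

---

A horizonless object can stand in for a black hole only if it survives being disturbed. The best known candidate is the gravastar of Mazur and Mottola [1], a de Sitter core joined to a Schwarzschild exterior. Lobo [2] generalized the core to dark energy, $p_r=\omega\rho$ with $\omega<-1/3$. Following Visser and Wiltshire [3], he found stable configurations close to $R=2M$. That analysis, like its later extension [4], concerns the radial motion of a thin shell between two fixed geometries.

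Nonradial perturbations have proved less forgiving. Thick-shell gravastars were found to be stable against axial modes [5], but fluid shells with positive density and pressure are unstable to warping [6,7]. For a shell of zero surface density around a de Sitter core, Macedo and Pani [8] find an instability near $R=2M$ unless the stiffness lies in a window $v_s^2\sim M/(R-2M)$. Inside that window their numerical searches, for polar modes with $2\le\ell\le5$, show no growth. They leave crusts of finite thickness open. Frozen stars have been argued to admit no fluctuations at all, owing to the degenerate relation $\rho+p_r=0$ [9]. For elastic matter, radial stability [10] and polar spectra [11] have been computed. Le [12] proved radial and odd-parity stability of weakly gravitating elastic shells, and left even parity open.

In this work we treat dark energy as a solid, an idea due in cosmology to Bucher and Spergel [13], and perturb the core, the crust and the gravitational field together. *Stable* will mean that the conserved energy of linear perturbations is positive in the sense of Eq. (9), for all multipoles and both parities. With $\varepsilon=1-2M/R$, we prove the following.

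**(A)** *Every static spherical star with $\rho+p_r>0$ and $\rho+p_t>0$ is a stable equilibrium of some elastic solid.*

**(B)** *For each $-1<\omega<-1/3$ and all sufficiently small $\varepsilon>0$, there is a stable star obeying the weak energy condition whose core has $p_r=p_t=\omega\rho$. Its crust has proper thickness $O(R\sqrt\varepsilon)$ and mass $O(M\varepsilon)$. The sound speeds are $O(1)$ in the core and $O(\varepsilon^{-1/2})$ in the crust. For $\omega$ close enough to $-1/3$, the core can be taken subluminal.*

**(C)** *Suppose that a stable elastic star has $\rho\ge0$, $\rho+p_r>0$, $\rho+p_t>0$, and real sound speeds bounded by $v\ge1$. Then $v\ge c/N_{\max}$, where $c>0$ is universal and $N_{\max}$ is the largest value of $\sqrt{-g_{tt}}$ in the star. In particular, no elastic law improves the order $\varepsilon^{-1/2}$ for the geometries in (B).*

**(D)** *For each $-1<\omega<-1/3$ there are stable dark energy stars of small compactness that are subluminal and obey the dominant energy condition everywhere.*

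To our knowledge, (B) is the first proof of stability in all sectors for a gravastar-like object arbitrarily close to its Schwarzschild radius.

We set $G=c=1$ and absorb $8\pi$ into the stress-energy tensor. In terms of the proper radial distance $x$, the equilibrium metric is

$$ds^2=-N^2dt^2+\gamma,\qquad \gamma=dx^2+r^2d\Omega^2 .\tag{1}$$

A prime denotes $d/dx$. Let $f=r'=\sqrt{1-2m/r}$, let $g=N'/N$ be the acceleration due to gravity, and put $H=2f/r$, $w_r=\rho+p_r$ and $w_t=\rho+p_t$. Einstein's equations and stress conservation read

$$\rho=\frac{1-f^2}{r^2}-\frac{2f'}r,\qquad p_r=gH-\frac{1-f^2}{r^2},\tag{2}$$

$$w_r=gH-\frac{2f'}{r}=gH-H'-\frac{H^2}2,\qquad w_t=g'+g^2+\frac{w_r}2+\frac{1-f^2}{r^2},\tag{3}$$

$$p_r'=-gw_r+H(w_t-w_r).\tag{4}$$

A *star* consists of a core $0\le x\le x_c$ with a regular centre and a crust $x_c\le x\le x_c+\delta$. The metric is smooth on each of these closed regions. Beyond the surface $r=R$ it is Schwarzschild, with $M>0$ and $N=f$. We require $N,f>0$, and $N,r\in C^1$, so that there are no thin shells.

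An elastic solid [14] is described by three particle labels $X^i$ and a Lagrangian $-\varrho(X,b)$, where $b^{ij}=\nabla^\mu X^i\nabla_\mu X^j$. Label the particles by their equilibrium positions and take

$$\varrho=\rho-w_{ij}E^{ij}+W(E),\qquad E^{ij}=\tfrac12(\gamma^{ij}-b^{ij}),\qquad w_{ij}=\rho\gamma_{ij}+p_{ij}.\tag{5}$$

Here the equilibrium quantities are evaluated at $X$, and $W$ is a spherically symmetric field of quadratic forms. The stress-energy tensor is $2(\partial\varrho/\partial b^{ij})\partial_\mu X^i\partial_\nu X^j-\varrho g_{\mu\nu}$, so the given star is an exact solution for every $W$. Conversely, any elastic law with this equilibrium has the form (5) up to cubic terms, which do not affect linear perturbations.

It is convenient to specify, in place of $W$, the form

$$Q(e)=W(e)+w_t\left[|e|^2-\tfrac12({\rm tr}\,e)^2\right]+\tfrac12(w_r-w_t)e_{xx}^2 .\tag{6}$$

For a wave with unit direction $n$, the squared sound speeds are the stationary values, over polarizations $z$, of

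$$1+\frac{2W(n\odot z)}{w(z,z)}=\frac{2Q(n\odot z)+(w_r-w_t)z_x^2|n_\perp|^2}{w(z,z)} .\tag{7}$$

The symbol $\odot$ is the symmetrized product, and $\perp$ denotes components tangent to the spheres.

We perturb in comoving coordinates, $X^i=x^i$. The spatial metric becomes $\gamma+2e$, the lapse becomes $N+\delta N$, and a shift $B$ and an extrinsic curvature $K_{ij}$ appear. Inside the star, $e$ is the gauge-invariant strain. Perturbations are smooth on each region and obey the Darmois junction conditions. At infinity the metric perturbation is $O(r^{-q})$, its first derivatives are $O(r^{-1-q})$, and $K_{ij}=O(r^{-2-q})$, for some $1/2<q<1$. The last condition selects the rest frame of the star.

The ADM Lagrangian at second order is $T-U$, plus $\delta N$ times the linearized Hamiltonian constraint. Here

$$T=\frac12\int\left[N(K_{ij}K^{ij}-K^2)+\frac{w(B,B)}N\right]dV,\tag{8}$$

and $U$ is the quadratic part of $F=\int N(\varrho-\mathcal R/2)\,dV$ at fixed $N$ and zero shift, with $\mathcal R$ the spatial scalar curvature. As usual, the ADM surface term is included. On solutions, the conserved energy is $T+U$.

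A change of time $t\to t+\zeta$ leaves $e$ unchanged and shifts $K$ by $N^{-1}\nabla\cdot(N^2\nabla\zeta)$, up to sign. This operator is invertible on decaying functions, so we may set $K=0$, as in the canonical energy method for black holes [15]. Then $T\ge0$ whenever $w_r,w_t>0$. We call the star *stable* if, for some $c_0>0$,

$$U\ge c_0\int_{\rm star}|e|^2\,dV\tag{9}$$

for every $e$ satisfying the linearized Hamiltonian constraint.

In a stable star, the $L^2$ norms of the strain, the material velocity and $K_{ij}$ are bounded for all time in terms of the initial energy. Moreover, every exponentially growing mode is pure gauge. Its energy vanishes, as one sees by letting $t\to-\infty$, so $K_{ij}=0$ everywhere and $B=0$ in the star. Hence $e$ and $B$ can be removed by a coordinate change in the exterior. The maximal slicing equation $\nabla\cdot[N^2\nabla(\delta N/N)]=0$ then gives $\delta N=0$.

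To compute $U$, keep the label $x$ and choose the angles so that each material sphere is conformally round. The perturbed spatial metric can then be written as

$$\frac{dx^2}{(1-\alpha)^2}+r^2(1+2u)\,\Omega_{AB}\Big(d\theta^A+\frac{a^Adx}{1+2u}\Big)\Big(d\theta^B+\frac{a^Bdx}{1+2u}\Big),$$

where $\alpha=e_{xx}$ to first order. The angular labels define a diffeomorphism of each sphere, with Jacobian $J=1+2u-{\rm tr}\,e_\perp$ to first order. Since $F$ is stationary at equilibrium, its quadratic part does not depend on this parametrization.

The spheres have mean curvature $\mathcal H=(1-\alpha)[H+(2u'-{\rm div}\,a)/(1+2u)]$, Gauss curvature $K_G$, and trace-free second fundamental form $\Sigma$. With $\Delta_S$ their Laplacian and $\partial_n$ the unit normal derivative,

$$\tfrac12\mathcal R=K_G-(1-\alpha)\Delta_S(1-\alpha)^{-1}-\partial_n\mathcal H-\tfrac34\mathcal H^2-\tfrac12|\Sigma|^2 .\tag{10}$$

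An integration by parts gives

$$F=\int dx\,dA\left\{\frac N{1-\alpha}\Big[\varrho-K_G+\tfrac12|\Sigma|^2-\tfrac14\mathcal H^2\Big]-N'\mathcal H\right\},$$

up to surface terms at infinity whose quadratic part vanishes. To second order, Eq. (5) is

$$\varrho=\rho+\frac{w_r}2\big[(1-\alpha)^2-1\big]+w_t\Big[\frac J{1+2u}-1+|e_\perp^{\rm TF}|^2+2|e_{x\perp}|^2\Big]+W(e).$$

Let $\chi$ and $\delta K_G$ be the first-order changes of $\mathcal H$ and $K_G$, and use $\int J\,d\Omega=\int K_G\,dA=4\pi$. Per unit $Nr^2dx\,d\Omega$, the quadratic terms coming from $\varrho$, $K_G$ and $\mathcal H$ are, respectively,

$$Q-p_r(\alpha^2+2\alpha u),\qquad -\frac{\alpha^2+2\alpha u}{r^2}-\alpha\,\delta K_G,\qquad \Big(gH+\frac{H^2}4\Big)(\alpha^2+2\alpha u)+g\alpha\chi-\frac{\chi^2}4 .$$

The multiples of $\alpha^2+2\alpha u$ cancel by Eq. (2). With $Q=0$ outside the star, we are left with

$$U=\int N\left[Q(e)+\tfrac12|\Sigma|^2-\tfrac14\chi^2+g\alpha\chi-\alpha\,\delta K_G\right]dV .\tag{11}$$

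Different harmonics and parities decouple. For odd parity $\alpha=\chi=0$, so $U\ge\int NQ\,dV$.

For even parity, let $Y$ be a normalized spherical harmonic, and put $L=\ell(\ell+1)$ and $\lambda=L-2$. From now on $\alpha,u,\chi$ denote the coefficients of $Y$, and we write

$$a=\frac j{r^2}\nabla Y,\qquad e_{x\perp}=\frac\beta2\nabla Y,\qquad e_\perp=kY\,\Omega+s(\nabla\nabla Y)^{\rm TF},$$

with $s=0$ for $\ell\le1$. Then $u=k+Ls/2$, $j=r\beta-r^2s'$ and $\delta K_G=\lambda uY/r^2$. After angular integration, $|e|^2=\alpha^2+L\beta^2/2+2k^2+\lambda Ls^2/2$.

The definition of $\chi$ and the constraint $\delta\mathcal R/2=-w_r\alpha-2w_tk$, evaluated with Eqs. (3) and (10), become

$$\chi=2u'-H\alpha+\frac{Lj}{r^2}=2k'-H\alpha+\frac{L\beta}r,\tag{12}$$

$$(r^3\chi)'=r\left[\lambda u+(\lambda+D_0)\alpha+2r^2w_tk\right],\qquad D_0=2(1-f^2)+r^2gH .\tag{13}$$

In vacuum $D_0=6M/r$. The junction conditions make $u$ and $\chi$ continuous. Equation (11) now reads

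$$U=\int_0^\infty(\mathcal E+Nr^2Q)\,dx,\qquad \mathcal E=N\Big[\frac{\lambda Lj^2}{4r^2}-\frac{r^2\chi^2}4+r^2g\alpha\chi-\lambda\alpha u\Big].\tag{14}$$

The density $\mathcal E$ is indefinite, extends outside the star, and contains derivatives of the strain. It is therefore not evident that any finite stiffness can dominate it. We first confine its negative part to the star, treating $\ell\ge2$, $\ell=1$ and $\ell=0$ in turn.

For $\ell\ge2$, let $D$ vanish in the core, rise linearly in $x$ to $6M/R$ across the crust, and equal $6M/r$ outside. Define

$$\Lambda=\lambda+D,\qquad \xi=\frac{r^2\chi}\Lambda,\qquad \hat u=u-\frac{H\xi}2,\qquad \hat\alpha=\alpha-\xi',\qquad \hat\jmath=j-\xi .$$

Equations (12) and (13) turn into

$$\frac{L\hat\jmath}{r^2}=H\hat\alpha-2\hat u'+\Big(w_r+\frac{D-D_0}{r^2}\Big)\xi,$$

$$\Lambda\hat\alpha+\lambda\hat u=S,\qquad S\equiv\frac{(rD)'}r\xi+(D-D_0)\alpha-2r^2w_tk .$$

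Express $\mathcal E$ in the new variables and use these two relations. The terms of degree zero, one and two in $\xi$ give, respectively,

$$N\Big[\frac{\lambda L\hat\jmath^2}{4r^2}+\frac{\lambda\hat u(\lambda\hat u-S)}\Lambda\Big],$$

$$-\lambda(N\hat u\xi)'+Ng\xi S+\frac{\lambda N}2\Big(w_r+\frac{D-D_0}{r^2}\Big)\xi^2,$$

$$N\frac{\lambda L-\Lambda^2}{4r^2}\xi^2+N\Big(g\Lambda-\frac{\lambda H}2\Big)\xi\xi' .$$

We integrate the last term by parts and simplify with Eq. (3). All boundary terms are continuous at the interfaces and vanish at the centre and at infinity. The result is

$$U=\int_0^\infty N\Big[\frac{\lambda L\hat\jmath^2}{4r^2}+\frac{(\lambda\hat u-S/2)^2}\Lambda\Big]dx+\int_{\rm star}N\Big[r^2Q-\frac{S^2}{4\Lambda}+g\xi S+Z\xi^2\Big]dx,\tag{15}$$

$$Z=\frac\lambda2(w_r-w_t)-\frac{D^2}{4r^2}-\frac{(N'D)'}{2N}.$$

The second integral stops at the surface because $S=Z=0$ in vacuum. There $r\hat u$ is proportional to the Zerilli–Moncrief function, and the first integral is a form of the familiar positive energy of Schwarzschild perturbations [16]. The term $\lambda(w_r-w_t)\xi^2/2$ is responsible for warping under tangential compression.

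For $\ell=1$ we have $\lambda=0$. In vacuum $(r^3\chi)'=6M\alpha$, and hence $\mathcal E=(r^3\chi^2/12)'$. Thus

$$U=\int_{\rm star}Nr^2\Big[Q-\frac{\chi^2}4+g\alpha\chi\Big]dx-\frac{R^3}{12}\chi(R)^2 .\tag{16}$$

For $\ell=0$, Eqs. (3) and (12) turn the constraint into $\{Nr^2[\chi-(2g-H)k]\}'=0$. Regularity at the centre gives $\chi=(2g-H)k$. Equivalently, the constrained perturbations are

$$k=\frac{N\phi}r,\qquad \alpha=\frac{N\phi'}f,\tag{17}$$

with $\phi$ a free function. They have $\mathcal E=N[2(1-rgf+r^2g^2)\alpha k-(rg-f)^2k^2]$. Put $\Gamma=N^3(1-rgf+r^2g^2)/(rf)$. Differentiation and Eq. (3) yield the two identities

$$\mathcal E=(\Gamma\phi^2)'+Nr^2k^2\Big[w_t\Big(1-\frac{2rg}f\Big)-w_r\frac{1+(rg-f)^2}{2f^2}\Big],\tag{18}$$

$$\mathcal E=\Big(\frac{N^3f\phi^2}r\Big)'+Nr^2\Big[\Big(\frac{w_r}2-g^2-gH\Big)k^2+\Big(2g^2-gH+2\frac{1-f^2}{r^2}\Big)\alpha k\Big].\tag{19}$$

By Eq. (18), the exterior contributes $-\Gamma(R)\phi(R)^2$ to $U$, where

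$$R\,\Gamma(R)=1-\frac{3M}R+\frac{3M^2}{R^2}\in\Big[\frac14,1\Big].\tag{20}$$

We now bound the negative terms uniformly in $\ell$ and in the thickness of the crust. Let $\vartheta=1$ in the core and $\vartheta=1/\delta$ in the crust. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants. Suppose that, in some unit of length, $x_c\asymp1$, $\delta\lesssim1$, and throughout the star

$$r\asymp x,\quad N\asymp\delta,\quad f\lesssim\vartheta^{-1},\quad |g|\lesssim\vartheta r,\quad |1-f^2|\lesssim r^2,\quad w_r\asymp1,\quad w_t\asymp\vartheta^2 .\tag{21}$$

These bounds imply $|D_0|\lesssim r^2$. Define $|e|_\vartheta^2=e_{xx}^2+2\vartheta^2|e_{x\perp}|^2+\vartheta^4|e_\perp|^2$. We claim that

$$U\ge\int_{\rm star}N\left[Q(e)-C|e|_\vartheta^2\right]dV,\tag{22}$$

where $C$ depends only on the constants in the assumed bounds.

The main step is an inequality of Korn type. For $\ell\ge1$, on the core and on the crust separately,

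$$\int\vartheta^2r^4\chi^2\,dx\lesssim L\int r^2|e|_\vartheta^2\,dx .\tag{23}$$

To prove it, note that if $y=y_1'+y_2$ on an interval of length $l$, then the $L^2$ norms on that interval satisfy

$$\|y\|\lesssim l\|y'\|+l^{-1}\|y_1\|+\|y_2\| .$$

Indeed, the first term bounds the difference between $y$ and its average against a smooth bump function. After an integration by parts, the other two terms bound that average.

Take $y=r^3\chi$. By Eq. (12) we may choose $y_1=2r^3k$ and $y_2=r^2(L\beta-2f\alpha-6fk)$. Since $|u|\lesssim|e_\perp|$, Eqs. (13) and (21) give

$$|y'|\lesssim rL|e|_\vartheta,\qquad |y_1|\lesssim r^3\vartheta^{-2}|e|_\vartheta,\qquad |y_2|\lesssim r^2\sqrt L\,\vartheta^{-1}|e|_\vartheta .$$

Divide the core at the points $x_c(1+L^{-1/2})^{-i}$, $i=0,1,\dots$, and divide the crust into $\lceil\sqrt L\,\rceil$ equal parts. On each piece, $r$ varies by a bounded factor and $l\asymp r/(\vartheta\sqrt L)$. Hence $\|y\|\lesssim r^2\sqrt L\,\vartheta^{-1}\big\||e|_\vartheta\big\|$ there. Multiplying by $\vartheta/r$, squaring and summing proves (23).

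For $\ell\ge2$ we have $\Lambda\asymp L$ and $|Z|\lesssim L\vartheta^2$. Also $|S|\lesssim r^2|e|_\vartheta+\vartheta|\xi|$, where the last term is absent in the core. The last three terms of Eq. (15) are therefore bounded by a multiple of $r^2|e|_\vartheta^2+L\vartheta^2\xi^2$. Since $L\xi^2\asymp r^4\chi^2/L$, inequality (23) gives (22).

For $\ell=1$, Eq. (13) gives $|(r^3\chi)'|\lesssim r^3|e|_\vartheta$. In the core, the Cauchy–Schwarz inequality yields $x\chi^2\lesssim\int_{\rm core}r^2|e|^2dx$, which controls the bulk terms of Eq. (16). In the crust they are controlled by (23). For the surface term we use the elementary inequality

$$y(R)^2\lesssim\int_{\rm crust}\left(\delta^{-1}y^2+\delta\,y'^2\right)dx .\tag{24}$$

With $y=r^3\chi$, the right side is $\lesssim\delta\int_{\rm crust}|e|_\vartheta^2dx$. This suffices because $N\asymp\delta$.

For $\ell=0$ we use Eq. (19) inside the star. Its total derivative contributes a nonnegative amount, and its square bracket is $O(|e|_\vartheta^2)$. In the crust, Eq. (17) gives $|\phi|\lesssim\delta|e|_\vartheta$ and $|\phi'|\lesssim|e|_\vartheta$. Inequality (24) with $y=\phi$ then bounds the exterior term $\Gamma(R)\phi(R)^2$. This completes the proof of (22). Note that the core terms were estimated by the strain in the core alone, and the crust and surface terms by the strain in the crust alone.

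Now choose the material with

$$Q(e)=\kappa|e|_\vartheta^2,\qquad \kappa>C .\tag{25}$$

The star is stable by (22). To find its sound speeds, put $\tilde n=(n_x,\vartheta n_\perp)$ and $\tilde z=(z_x,\vartheta z_\perp)$. Then

$$|n\odot z|_\vartheta^2=|\tilde n\odot\tilde z|^2\asymp|\tilde n|^2|\tilde z|^2,\qquad w(z,z)\asymp|\tilde z|^2,\qquad |w_r-w_t|\,z_x^2|n_\perp|^2\lesssim|\tilde n|^2|\tilde z|^2 .$$

For large $\kappa$, the quotient (7) is thus comparable to $\kappa|\tilde n|^2$. All sound speeds are real, nonzero and $O(\vartheta)$. Any single star with $w_r,w_t>0$ satisfies (21) with some constants, so (A) follows.

As a first example, take the core studied in Ref. [2], with $p_r=\omega\rho$ and $m=b_0r^3/[2(1+2b_0r^2)]$, and let $-1<\omega<-1/3$. The density decreases outwards, so $p_r'\ge0$. Equation (2) gives

$$\frac gH\ge-\frac{b_0r^2}{2(1+b_0r^2)(1+2b_0r^2)}>-\frac12,$$

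and Eq. (4) then shows that $w_t>w_r/2>0$.

Cut this core at any radius, where $f=f_c$, and choose any $0<\varepsilon<f_c^2$. Across a crust of thickness $\delta$, let $f$ and $g$ vary linearly in $x$ from their core values to the Schwarzschild values

$$f=\sqrt\varepsilon,\qquad g=\frac{1-\varepsilon}{2R\sqrt\varepsilon}.\tag{26}$$

Normalize $N$ by $N(R)=\sqrt\varepsilon$. For small $\delta$, $f'$ is large and negative. Also $g'>0$, since $p_r<0$ implies $g<(1-f^2)/(2rf)$ in the core. Hence $\rho,w_r,w_t>0$ in the crust by Eqs. (2) and (3). So every thin-shell star of this family with positive surface density is a limit, as $\delta\to0$, of stable elastic stars of the same compactness.

For (B) we need a core that by itself reaches $2m/r=1$. Take $p_r=p_t=\omega\rho$ with $\rho(0)=3$; static solutions with this equation of state were studied in Ref. [17]. Equations (2)–(4) give

$$\rho=3\Big[\frac N{N(0)}\Big]^{(1+\omega)/|\omega|},\qquad (r^2N')'=\tfrac12(1+3\omega)\rho Nr^2,\qquad f'=gf-\tfrac12(1+\omega)\rho r .$$

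The solution with a regular centre depends smoothly on $\omega$, and these equations remain regular at $f=0$. For $\omega<-1/3$ we have $g<0$, so the core is repulsive.

While $f>0$, Eq. (2) implies $|\omega|r^2\rho\ge2m/r$. Since $d(2m)/dr=r^2\rho$, the ratio $2m/r$ grows at least as fast as $r^{1/|\omega|-1}$, and so $r$ stays bounded. The same inequality then bounds $\rho$, and hence $N$, away from zero. Away from the centre, $f'$ is therefore less than a negative constant, and $f$ has a simple zero at a finite distance $x_e$.

Put $\delta=\sqrt\varepsilon$, cut the core where $f=2\delta$, and attach the linear crust (26) with thickness $\delta$. In this crust

$$f'=-1,\qquad g'\asymp\delta^{-2},\qquad -O(\delta)\le gH\lesssim1 .$$

Equations (2) and (3) give $\rho\asymp w_r\asymp1$ and $w_t\asymp\delta^{-2}$. Since $\int_{\rm star}|g|\,dx\lesssim1$, we also have $N\asymp\delta$ throughout the star. Thus (21) holds uniformly as $\varepsilon\to0$, and a single value of $\kappa$ in Eq. (25) serves for all small $\varepsilon$. Across the crust, $r$ changes by $3\varepsilon/2$ and $f^2$ by $3\varepsilon$, so its mass is $O(\varepsilon)$.

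It remains to make the core subluminal for $\omega$ near $-1/3$. Keep Eq. (25) in the crust, and in the core use

$$Q_0=w_r\left[\tfrac13|e|^2+\tfrac1{12}({\rm tr}\,e)^2\right].\tag{27}$$

By Eq. (7), the squared longitudinal and transverse speeds are $5/6$ and $1/3$. At $\omega=-1/3$ the core lies in a hemisphere of the Einstein static universe, with $r=\sin x$, $g=0$, $w_r=w_t=2$ and $D_0=2r^2$. The core terms can then be bounded explicitly.

For $\ell\ge2$ we have $Z=0$ and $S=-2r^2\,{\rm tr}\,e$, so $S^2/(4\Lambda)\le r^2({\rm tr}\,e)^2/4$. For $\ell=1$ we have $(r^3\chi)'=2r^3\,{\rm tr}\,e$, and Cauchy–Schwarz gives

$$\int\frac{r^2\chi^2}4dx\le\int_0^{\pi/2}\frac{\int_0^x\sin^4\bar x\,d\bar x}{\sin^4x}\,dx\int r^2({\rm tr}\,e)^2dx=\frac13\int r^2({\rm tr}\,e)^2dx .$$

For $\ell=0$, the square bracket in Eq. (19) is $k^2+2\alpha k\ge-|e|^2/2$.

Since $({\rm tr}\,e)^2\le3|e|^2$, the core contributes at least $\frac16\int N|e|^2dV$ in every case. As $\omega\to-1/3$ we have $x_e\to\pi/2$, and the functions $g/r$, $D_0/r^2$, $w_r$, $N/N(0)$ and $r/\sin x$ converge uniformly. By (23), the term $g\xi S$ is small uniformly in $\ell$. The margin $1/6$ therefore absorbs all corrections when $\omega$ is close enough to $-1/3$. This proves (B).

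As a check on the energy formula, take a fluid, $Q=c_s^2({\rm tr}\,e)^2$, filling the whole Einstein universe, with ${\rm tr}\,e\propto\sin x\cos x$. The integral in Eq. (16) is then proportional to $c_s^2-1/5$, which reproduces the known stability threshold [18].

We next prove (C). For thin shells, a related loss of causal stability near $R=2M$ is well known [19]. Set $R=1$. All constants in this argument are universal.

Since $\rho\ge0$, we have $f\le1$. The ratio $\nu=N/f$ obeys $\nu'=\nu rw_r/(2f)>0$ and equals $1$ at the surface. On $1/4\le r\le1$ it follows that

$$\int N^3dx=\int N^2\nu\,dr\le N_{\max}^2,\qquad \int N^3w_r\,dx=\int\frac{2N^2f^2}r\,d\nu\le8N_{\max}^2 .$$

Let $\psi(r)$ be a fixed cutoff, equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. Multiplying the formula (3) for $w_t$ by $\psi^2N^3$ and integrating over the star gives

$$\int\psi^2N^3(w_t+2g^2)\,dx=\varepsilon M+\int N^3\Big[\psi^2\Big(\frac{w_r}2+\frac{1-f^2}{r^2}\Big)-2\psi\psi'g\Big]dx .$$

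Now $|2\psi\psi'g|\le\psi^2g^2+\psi'^2$ and $\varepsilon\le N_{\max}^2$. Therefore

$$\int_{1/2\le r\le1}N^3(1+g^2+w_r+w_t)\,dx\lesssim N_{\max}^2 .$$

A quadratic form $C_{ijkl}e^{ij}e^{kl}$ on symmetric tensors is determined by its values on the tensors $n\odot z$. If those values vanish, then $C_{ijkl}$ is antisymmetric in $i,k$ and symmetric in $i,j$, and so is zero. Equations (6) and (7) consequently imply $|Q(e)|\lesssim v^2(w_r+w_t)|e|^2$.

Finally, insert in Eq. (17) a fixed function $\phi(r)$, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. Then $|e|\lesssim N$ and $|\mathcal E|\lesssim N^3(1+g^2)$ in the star. With Eq. (20) we obtain

$$U\le C_1v^2N_{\max}^2-\tfrac14$$

for a universal constant $C_1$. Stability forces $v\ge c/N_{\max}$. The stars of (B) have $N_{\max}\asymp\sqrt\varepsilon$, so (C) is proved.

No superluminal matter is needed at low compactness. Rescale the isotropic core to have a small central density $\tau$, and cut it at $r=1$. On $1\le r\le2$ take the constant density $\rho=\eta\tau$, let $p_r$ go linearly in $r$ to zero, and determine $p_t$ from Eq. (4). Use the material (27) everywhere.

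For fixed $\eta$, the quantities $w_r$, $w_t$, $g/r$, $(1-f^2)/r^2$, $D$ and $D'$ are all $O(\tau)$. The anisotropy $|w_t-w_r|$ vanishes in the core and is at most $\tau+O(\tau^2)$ in the crust. The proof of (23) used no lower bound on $w_r$ or $w_t$, so it holds with an absolute constant for small $\tau$. For $\ell=1$, Eq. (13) shows that $\chi$ carries a factor $\tau$. Equations (15), (16) and (18) then give

$$U\ge\int_{\rm star}NQ_0\,dV-C_2\tau\int_{\rm crust}|e|^2dV-O(\tau^2)\int_{\rm star}|e|^2dV,$$

with $C_2$ independent of $\eta$.

We have $w_r\ge(\eta-1)\tau$ in the crust and $w_r=(1+\omega)\tau+O(\tau^2)$ in the core. Choosing first $\eta$ large and then $\tau$ small gives both stability and the dominant energy condition. By Eq. (7), the squared sound speeds differ from $5/6$ and $1/3$ by $O(1/\eta)$. This proves (D).

In conclusion, the warping instability of fluid shells does not rule out dark energy stars. With shear rigidity and a crust of finite thickness, they can be stable against every linear perturbation, however close the surface lies to $2M$. The near-horizon stars constructed here have a crust that violates the dominant energy condition and carries sound at a speed of the order of the surface redshift. Their materials are inhomogeneous and phenomenological. The relation $p=\omega\rho$ is imposed on the equilibrium only, since imposing it on perturbations would give the negative squared sound speed $\omega$. Rotation and nonlinear stability, which is threatened by waves trapped near a stable light ring [20], are not addressed, and they are the next tests that these objects must pass.
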